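# The Batalin–Vilkovisky cohomology of the spinning particle with extended supersymmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Getzler computed the BV cohomology of the spinning particle with one worldline supersymmetry and a curved target. We extend this to $N$ supersymmetries. For every $N$ we reduce the negative-degree cohomology to an explicit complex without momenta. For $N=2$ we evaluate it on an arbitrary pseudo-Riemannian manifold; the answer contains the solutions of the higher Maxwell equations and infinitely many copies of de Rham cohomology. For every $N$ we compute it at each non-null Fourier mode of a flat torus. We also show that for $N\ge2$, unlike $N=1$, quantization does not remove the negative-degree cohomology.

## 1. Previous results

The BV cohomology of the spinning particle is determined by its Batalin–Fradkin–Vilkovisky (BFV) complex $C$ (Lemma 1). For $N=1$ the following is known.

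* Getzler computed the cohomology for a flat target [G1], and then for a framed open subset of $\mathbb R^n$ with arbitrary metric and magnetic field [G2]. Each $H^{-k}(C)$, $k\ge1$, consists of two arbitrary functions on the target, and $H^k(C)=0$ for $k\ge2$.
* Boffo and Cederwall [BC] removed the negative-degree classes by adjoining higher ghosts.
* Getzler [G3] showed that they also disappear under Moyal quantization.

For extended supersymmetry [HPPT], the BRST cohomology of *states* has been studied, for example in [BCW, FGHH]. We know of no previous computation, for $N\ge2$, of the cohomology of *observables* in negative degree.

## 2. The model and the new results

Let $X$ be a connected pseudo-Riemannian manifold of dimension $n\ge1$, with Levi-Civita connection $\nabla$. Functions are smooth and complex-valued. Greek indices refer to a local orthonormal frame, with metric $\eta$. The indices $i,j$ run from $1$ to $N$, and repeated indices are summed.

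The algebra of functions on phase space is
$$P=\Gamma\bigl(X,\operatorname{Sym}TX\otimes\Lambda(T^*X\otimes\mathbb C^N)\bigr).$$
Its elements are polynomials in even variables $p_\mu$ and odd variables $\theta_i^\mu$. The Poisson bracket [R] is
$$\{f,g\}=\frac{\partial f}{\partial p_\mu}\nabla_\mu g-\nabla_\mu f\frac{\partial g}{\partial p_\mu}+\mathcal R_{\mu\nu}\frac{\partial f}{\partial p_\mu}\frac{\partial g}{\partial p_\nu}+\{f,g\}_\theta .$$
Here $\{\theta_i^\mu,\theta_j^\nu\}_\theta=\eta^{\mu\nu}\delta_{ij}$ is the fibrewise bracket, and $\mathcal R_{\mu\nu}=F_{\mu\nu}+\frac12R_{\mu\nu\rho\sigma}\theta_i^\rho\theta_i^\sigma$. The closed two-form $F$ is the magnetic field, and $R$ is the Riemann tensor, with sign fixed by the Jacobi identity.

Put $Q_i=\theta_i^\mu p_\mu$, $H_0=\frac12\mathcal R_{\mu\nu}\theta_1^\mu\theta_1^\nu$ and $H=\frac12p^2+H_0$. We work in the standard backgrounds for which $\{Q_i,Q_j\}=2\delta_{ij}H$:

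* $N=1$, with any metric and any $F$;
* $N=2$, with any metric and $F=0$;
* $N\ge3$, with a flat metric and $F=0$.

The $O(N)$ symmetry is not gauged.

Write $q_i=\{Q_i,-\}$ and $h=\{H,-\}$. The BFV complex is $C=P[\gamma_i,\beta_i,c,b]$. The variables $\gamma_i,\beta_i$ are even and $c,b$ are odd. The ghost number is $1$ for $\gamma_i,c$ and $-1$ for $\beta_i,b$. With $\gamma^2=\gamma_i\gamma_i$, the differential is
$$s=\gamma_iq_i+ch-\gamma^2\partial_c+Q_i\partial_{\beta_i}+H\partial_b-2bE,\qquad E=\gamma_i\partial_{\beta_i}.$$
Inspection of its terms shows that
$$sC\subset(p,\theta,b,c,\gamma^2).\tag{1}$$

The BV theory is the associated one-dimensional AKSZ model. For $N=1$ it is the model of [G2, §3], with $b,\beta$ proportional to $e^+,\psi^+$. Its algebra of densities $\mathcal A$ is locally freely generated over $C$ by the symbols $\partial^{\ell+1}y$ and $\partial^\ell\mathsf gy$, $\ell\ge0$, where $y$ runs through the coordinates $x,p,\theta,\gamma,\beta,c,b$. Here $\partial$ is the time derivative and $\mathsf g$ is an odd derivation of ghost number $-1$. They satisfy
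$$\mathsf g^2=[\mathsf g,\partial]=[s,\partial]=0,\qquad[s,\mathsf g]=\partial .$$
The BV cohomology is the cohomology of $\mathcal F=\mathcal A/\partial\mathcal A$. The next lemma is a global form of results in [BG, G2].

**Lemma 1.** *We have $H^k(\mathcal F)\cong H^k(C)\oplus H^{k+1}(C)$ for $k\ne-1$, and $H^{-1}(\mathcal F)\cong H^{-1}(C)\oplus H^0(C)/\mathbb C$.*

*Proof.* Grade $\mathcal A=\bigoplus_m\mathcal A_m$ by the total number of symbols $\partial$ and $\mathsf g$. Define an odd derivation by $\kappa(\partial^\ell y)=\ell\,\partial^{\ell-1}\mathsf gy$ and $\kappa(\partial^\ell\mathsf gy)=0$. It is characterized by $\kappa C=0$, $[\kappa,\partial]=\mathsf g$ and $[\kappa,\mathsf g]=0$, so it is globally defined.

The derivation $[s,\kappa]$ kills $C$, and its commutators with $\partial$ and $\mathsf g$ are $\partial$ and $\mathsf g$. It therefore acts on $\mathcal A_m$ as $m$, so $\mathcal A_m$ is acyclic for $m>0$. Since $\ker\partial=\mathbb C$, only the summands $C$ and $\mathcal A_1/\partial C$ of $\mathcal F$ have cohomology, and $H^k(\mathcal A_1/\partial C)=H^{k+1}(C/\mathbb C)$. Finally, $1$ is not exact, by (1). ∎

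It thus suffices to state our results for $C$. Let $\mathrm{or}$ be the orientation line bundle, and put
$$B=\Gamma\bigl(X,\Lambda(T^*X\otimes\mathbb C^N)\otimes\mathrm{or}\bigr)[\gamma,\beta,c],\qquad D^\mu=\gamma_i\eta^{\mu\nu}\frac{\partial}{\partial\theta_i^\nu}+\theta_i^\mu\partial_{\beta_i}.$$
Let $Z$ be the quotient of $B$ by the span of all elements
$$EG,\qquad(D^\mu+c\nabla^\mu)G_\mu,\tag{2}$$
where $G\in B$ and $G_\mu$ is a $B$-valued one-form. Grade $Z$ by $\deg=\operatorname{gh}+n-1$.

**Theorem A (all $N$).** *The operator*
$$\mathbf s=\gamma_i\theta_i^\mu\nabla_\mu+c\{H_0,-\}_\theta-\gamma^2\partial_c$$
*induces a differential on $Z$, and $H^{-k}(C)\cong H^{-k}(Z)$ for $k\ge2$. There is an injection $H^{-1}(C)\to H^{-1}(Z)$, which is an isomorphism if $N\le2$.*

Write $\Omega^r=\Omega^r(X)$, and let $\delta$ be the codifferential.

**Theorem B ($N=2$, arbitrary metric).** *For $k\ge1$, the space $H^{-k}(C)$ is the direct sum, over $0\le r\le n$, of the following spaces.*

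| space | multiplicity |
|---|---|
| $\Omega^r/\delta\Omega^{r+1}$ | $r+k$ |
| $\Omega^r\cap\ker\delta$ | $\max(r+k-2,0)$ |
| $\Omega^r\cap\ker d\delta$ | $\min(r+k,2)$ |
| $\Omega^r\cap\ker d$ | $2$ |
| $(\Omega^r\cap\ker d)/d\delta\Omega^r$ | $2$ |
| $H^r_{\rm dR}(X)$ | countably infinite |

*For $k\ge2$, we have $H^k(C)\cong\bigl(H^*_{\rm dR}(X)\otimes\mathbb C[J]\bigr)^{\oplus2}$, where $J$ is an indeterminate.*

By Hodge duality, the third row is the space of solutions of Maxwell's equation $\delta dA=0$ for twisted $(n-r)$-forms. With Lemma 1, the theorem gives the BV cohomology $H^k(\mathcal F)$ explicitly whenever $|k|\ge2$.

On a flat torus, the elements of $C$ proportional to a Fourier mode $e^{\sqrt{-1}\,\xi\cdot x}$ form a direct summand $C_\xi$ of the complex. Write $S_\lambda$ for the Schur functor and $\lambda'$ for the transpose of a partition $\lambda$. For $m\ge n-1$ put
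$$\tau(m)=\sum_\lambda\dim S_{\lambda'}(\mathbb C^{n-1})\cdot\dim S_{(m,\lambda)}(\mathbb C^N),$$
where $\lambda$ has at most $N-1$ parts, each at most $n-1$.

**Theorem C (all $N$, flat torus, $F=0$).** *If $\xi^2\ne0$ and $k\ge1$, then*
$$\dim H^{-k}(C_\xi)=\tau(k+n)+\tau(k+n-1).$$
*This is a polynomial in $k$ with leading term $2^{(n-1)(N-1)+1}k^{N-1}/(N-1)!$.*

For $N=1$ the dimension is $2$, corresponding to Getzler's two functions. For $N=2$, Theorems B and C both give $2^{n-1}(2k+n+2)$, by different computations.

The quantum BRST complex $\widehat C$ is defined in §6.

**Theorem D (quantization).** *Let $N=2$ with $X$ arbitrary, or let $N\ge3$ with $X$ flat $\mathbb R^n$ or a flat torus. Then $H^{-k}(\widehat C)$ is infinite-dimensional for every $k\ge1$.*

Thus the vanishing theorem of [G3] fails for every $N\ge2$. In §7 we also recover the theorem of [G2] in all degrees, on an arbitrary manifold and with torsion.

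We do not evaluate $H^0(C)$ and $H^1(C)$ for $N=2$. For $N\ge3$ we give a closed formula only at non-null modes.

We will use the following observation several times.

**Lemma 2.** *The ideal $(c,\gamma^2)\subset C$ is an acyclic subcomplex.*

*Proof.* The ideal equals $cC'\oplus\gamma^2C'$, where $C'$ consists of the elements not involving $c$. Since $s(cA)=-\gamma^2A-c\,sA$, it also equals $cC'\oplus s(cC')$, and $s$ is injective on $cC'$. ∎

When $N\ge2$ we write $y_\pm=y_1\pm\sqrt{-1}\,y_2$ for any family $y_i$.

## 3. Proof of Theorem A

The constraints are regular away from $p=0$, so we compare $C$ with its local cohomology along $p=0$. This device is familiar from the Bernstein–Gelfand–Gelfand correspondence [EFS].

**Step 1: a spectral sequence.** Let the *weight* $w$ be the total degree in $p$ and $b$. We have
$$q_i=p^\mu\frac{\partial}{\partial\theta_i^\mu}+\theta_i^\mu\nabla_\mu+\mathcal R_{\mu\nu}\theta_i^\mu\frac{\partial}{\partial p_\nu},$$
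$$h=p^\mu\nabla_\mu+\mathcal R_{\mu\nu}p^\mu\frac{\partial}{\partial p_\nu}+\{H_0,-\}_\theta-(\nabla_\mu H_0)\frac{\partial}{\partial p_\mu}.$$
Hence $s=s_1+s_0+s_{-1}$, where $s_a$ has weight $a$ and
$$s_1=p_\mu(D^\mu+c\nabla^\mu)-2bE+\tfrac12p^2\partial_b,\qquad s_0=\mathbf s+c\,\mathcal R_{\mu\nu}p^\mu\frac{\partial}{\partial p_\nu}.$$

The increasing filtration by $w-\operatorname{gh}$ is exhaustive, and it is bounded below in each ghost number. Its spectral sequence $\mathcal E_r^{w,g}$, indexed by weight and ghost number, therefore converges. We have $\mathcal E_1=H(C,s_1)$, the differential $d_1$ is induced by $s_0$, and $d_r$ has bidegree $(1-r,1)$.

**Step 2: regularity away from $p=0$.** Choose finitely many vector fields generating $\Gamma(TX)$, and let $f_1,\dots,f_l$ be the corresponding linear functions of $p$. For a subset $I\subset\{1,\dots,l\}$ put $f_I=\prod_{a\in I}f_a$. The derivations $s_a$ extend to $C[f_I^{-1}]$.

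*If $I\neq\emptyset$, then $(C[f_I^{-1}],s_1)$ has no cohomology in negative ghost number.*

To see this, use the subcomplex of multiples of $c$ to reduce to $c=0$. The differential then preserves the total degree in $\gamma,\theta,\beta$. In each such degree, the filtration by powers of $\gamma$ is finite. Its associated graded differential is $Q_i\partial_{\beta_i}+\frac12p^2\partial_b$.

Contracting $Q_i$ with one of the chosen vector fields gives a unit $f_a$. Thus the $Q_i$ span a free direct summand of the module generated by the $\theta$'s. The complex $(\Lambda[Q]\otimes\mathbb C[\beta],Q_i\partial_{\beta_i})$ has cohomology $\mathbb C$, and $p^2$ is a nonzerodivisor on the remaining exterior algebra. The graded cohomology is therefore represented by elements without $\beta$ and $b$. These have ghost number at least $0$, which proves the claim.

Form the Čech complex $\check C=\bigoplus_IC[f_I^{-1}]$, including $I=\emptyset$. Add $|I|$ to both weight and ghost number, and count the Čech differential as part of $s_1$. By the claim, the kernel of the projection $\check C\to C$ has $s_1$-cohomology only in ghost number at least $1$. Consequently
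$$\mathcal E_1^{w,g}(\check C)\to\mathcal E_1^{w,g}(C)\ \text{ is bijective for }g\le-1\text{ and injective for }g=0.\tag{3}$$
This map commutes with $d_1$. We use only the first page for $\check C$, so no convergence statement is needed for it.

**Step 3: local cohomology.** The algebra $C$ is a projective module over the symmetric algebra of $\Gamma(TX)$, which is a projective $C^\infty(X)$-module of rank $n$. By the standard computation of local cohomology of a polynomial ring, the Čech differential has cohomology only in Čech degree $n$.

Call this cohomology $L$. In a local frame, its elements are finite sums of fractions
$$A/p_1^{m_1}\cdots p_n^{m_n},\qquad m_\mu\ge1,$$
with $A$ independent of $p$. A fraction is zero if some $m_\mu\le0$, and derivations act by the quotient rule. The fraction $\omega_0=1/p_1\cdots p_n$ transforms as a section of $\mathrm{or}$. It has weight $0$ and ghost number $n$.

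Consider the subcomplex of $\check C$ consisting of Čech degrees below $n$ and the Čech cocycles of degree $n$. It maps to both $\check C$ and $L$. Both maps induce isomorphisms on Čech cohomology, and hence on $\mathcal E_1$, because there are finitely many Čech degrees. So $\mathcal E_1(\check C)\cong\mathcal E_1(L)$, compatibly with $d_1$.

All weights in $L$ are at most $1$. The weight-one part consists of the elements $b\omega_0G$ and is identified with $B$. Its ghost number is $\operatorname{gh}G+n-1$. The weight-zero part is spanned by elements $\omega_0G$ and $b\omega_0\sum_\mu G_\mu/p_\mu$. Up to the overall sign of the Čech shift,
$$s_1(\omega_0G)=-2b\omega_0EG,\qquad s_1\Bigl(b\omega_0\sum_\mu G_\mu/p_\mu\Bigr)=-b\omega_0(D^\mu+c\nabla^\mu)G_\mu.$$
Thus $\mathcal E_1^{1,*}(L)=Z$. The last term of $s_0$ kills $b\omega_0G$, because $p^\mu\,\partial\omega_0/\partial p_\nu=-\eta^{\mu\nu}\omega_0$ and $\mathcal R_{\mu\nu}$ is antisymmetric. Hence $d_1=\pm\mathbf s$ on $Z$. In particular, $\mathbf s$ is well defined on $Z$ and squares to zero.

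**Step 4: degeneration.** By (3) and Step 3, $\mathcal E_1^{w,g}(C)=0$ for $w\ge2$ and $g<0$.

An $s_1$-cocycle of weight zero is killed by $E$, as one sees from the coefficient of $b$. Now $E$ is the raising operator of a locally finite $\mathfrak{sl}_2$-action on $\mathbb C[\beta,\gamma]$ whose Cartan generator is the ghost number. It is therefore injective in negative ghost number. So $\mathcal E_1^{0,g}(C)=0$ for $g<0$.

By (3), $\mathcal E_2^{1,g}(C)=H^g(Z)$ for $g\le-1$. The only later differential that can affect these groups is $d_2:\mathcal E_2^{1,-1}\to\mathcal E_2^{0,0}$. It remains to show that this vanishes when $N\le2$.

An element of its image is represented by an $s$-exact element $A$ of weight zero and ghost number zero. Then $s_1A=0$, so $EA=0$. The coefficient of $c$ in $A$ has ghost number $-1$, so it vanishes. It follows that $D^\mu A=0$ and that $A$ is $\mathfrak{sl}_2$-invariant. For $N=1$ this means that $A$ is independent of $\beta,\gamma$. For $N=2$ it depends on them only through $\varpi=\beta_1\gamma_2-\beta_2\gamma_1$.

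Suppose $A\ne0$, and let $A'$ be its component of lowest degree in $\theta$. Then $\gamma_i\,\partial A'/\partial\theta_i^\mu=0$. The $\gamma_i$ are linearly independent over the $\mathfrak{sl}_2$-invariants, so $A'$ is independent of $\theta$. By (1), $A'$ is divisible by $\gamma^2$. No nonzero polynomial in $\varpi$ with coefficients in $C^\infty(X)$ has this property. Hence $A=0$. ∎

## 4. Proof of Theorem B

### Negative degrees

We compute $H(Z)$. Write $\Omega_{\rm or}=\Omega^*(X,\mathrm{or})$.

**Step 1: inverting $\partial_\beta$.** Write $B=B^\flat\otimes\mathbb C[\beta]$. The relations (2) involve $\beta$ only through the operators $u_i=\partial_{\beta_i}$, and $\mathbf s$ does not involve $\beta$. Put
$$U=\mathbb C[u_+^{\pm1},u_-^{\pm1}],\quad U_+=\mathbb C[u_+,u_-^{\pm1}],\quad U_-=\mathbb C[u_+^{\pm1},u_-],\quad z=u_+u_-.$$
Divided powers give an isomorphism of graded $\mathbb C[u]$-modules
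$$\mathbb C[\beta]\cong U/(u_+U_++u_-U_-).$$
Let $\widetilde Z$ be the quotient of $B^\flat\otimes U$ by the relations (2). Then $Z$ is the quotient of $\widetilde Z$ by the images of $B^\flat\otimes u_+U_+$ and $B^\flat\otimes u_-U_-$.

**Step 2: the space $\widetilde Z$.** Over $U$, replace $\theta_1,\theta_2,\gamma_1,\gamma_2$ by
$$\chi^\mu=u_i\theta_i^\mu,\quad\psi^\mu=\frac{u_1\theta_2^\mu-u_2\theta_1^\mu}{z},\quad E=u_i\gamma_i,\quad t=\frac{u_1\gamma_2-u_2\gamma_1}{z}.$$
The first relation in (2) sets $E=0$. With $\iota_\mu=\partial/\partial\psi^\mu$, we then have
$$D^\mu=\chi^\mu+t\iota^\mu,\qquad\gamma_i\theta_i^\mu=zt\psi^\mu,\qquad\gamma^2=zt^2.$$
We regard functions of $\psi$ as twisted forms, so that $d=\psi^\mu\nabla_\mu$ and $\delta=-\nabla^\mu\iota_\mu$.

The operators $A^\mu=t\iota^\mu+c\nabla^\mu$ anticommute, since $c^2=0$. The nilpotent operator $\Theta=A^\mu\,\partial/\partial\chi^\mu$ satisfies $e^{-\Theta}(\chi^\mu+A^\mu)=\chi^\mu e^{-\Theta}$. Therefore $\pi(G)=(e^{-\Theta}G)|_{\chi=0}$ induces an isomorphism
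$$\widetilde Z\cong\Omega_{\rm or}[t,c]\otimes U.$$
The map $\pi$ fixes elements independent of $\chi$, and $\pi(\chi^\mu G_\mu)=-\pi(A^\mu G_\mu)$.

**Step 3: the differential.** We have $\theta_i^\mu\theta_i^\nu=z^{-1}\chi^\mu\chi^\nu+z\psi^\mu\psi^\nu$. The symmetries of the Riemann tensor give
$$H_0=\tfrac18R_{\mu\nu\rho\sigma}\theta_i^\mu\theta_i^\nu\theta_j^\rho\theta_j^\sigma=\tfrac14R_{\mu\nu\rho\sigma}\chi^\mu\chi^\nu\psi^\rho\psi^\sigma.$$
Also $\{\chi^\mu,\psi^\nu\}_\theta=0$ and $\{\psi^\mu,\psi^\nu\}_\theta=z^{-1}\eta^{\mu\nu}$. If $G$ is independent of $\chi$, it follows that $\pi(c\{H_0,G\}_\theta)$ is a constant multiple of
$$z^{-1}t^2c\,R_{\mu\nu\rho\sigma}\iota^\mu\iota^\nu\psi^\rho\iota^\sigma G.$$
Move $\psi^\rho$ to the left. The term cubic in $\iota$ vanishes by the first Bianchi identity, and the quadratic terms vanish because the Ricci tensor is symmetric. Hence
$$\pi(\mathbf sG)=z\,(t\,d-t^2\partial_c)\,G.\tag{4}$$

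**Step 4: the two images.** Let $\epsilon=\pm\sqrt{-1}$. We have
$$\theta_\mp=-\epsilon u_\mp(\psi+\epsilon\chi/z),\qquad\chi=\tfrac12(u_-\theta_++u_+\theta_-).$$
The same identities hold with $(\gamma,t,E)$ in place of $(\theta,\psi,\chi)$. Since $u_\mp$ is a unit in $U_\pm$, we may use
$$\chi,\qquad\psi+\epsilon\chi/z,\qquad E,\qquad t+\epsilon E/z,\qquad c$$
as the generators of $B^\flat\otimes U_\pm$. Within $B^\flat\otimes U_\pm$, the relations (2) remove $E$ and successively lower the degree in $\chi$. So the image of $B^\flat\otimes U_\pm$ in $\widetilde Z$ is spanned over $U_\pm[t,c]$ by the elements $\pi\bigl(\omega(\psi+\epsilon\chi/z)\bigr)$, for $\omega\in\Omega_{\rm or}$.

Put $\Sigma=\chi^\mu\iota_\mu$, so that $\omega(\psi+\epsilon\chi/z)=e^{\epsilon\Sigma/z}\omega$. Since $\iota^\mu\iota_\mu=0$, we have $\pi(\Sigma G)=\pi(c\delta G)$ for every $G$. The operator $c\delta$ commutes with $\Sigma$ and squares to zero, so $\pi\Sigma^2=0$. The image is therefore the $U_\pm[t]$-span of the elements
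$$\omega+\epsilon z^{-1}c\,\delta\omega\quad\text{and}\quad c\,\omega,\qquad\omega\in\Omega_{\rm or}.$$
Let $\Lambda_\pm$ be the $\mathbb C[z,t]$-span of these elements.

**Step 5: splitting by charge.** As a $\mathbb C[z^{\pm1}]$-module, $U$ has basis $v_\ell$, $\ell\in\mathbb Z$, where $v_\ell=u_+^{-\ell}$ for $\ell\ge0$ and $v_\ell=u_-^{\ell}$ for $\ell<0$. By (4) and Step 4, $Z$ is a direct sum of complexes $v_\ell Z_\ell$. For $\ell\ge0$,
$$Z_\ell=\Omega_{\rm or}[t,c,z^{\pm1}]\big/\bigl(z\Lambda_-+z^{\ell+1}\Lambda_+\bigr).$$
For $\ell<0$, exchange $\Lambda_+$ with $\Lambda_-$ and replace $\ell$ by $|\ell|$.

The variables $u_i,t,\psi$ have ghost numbers $1,0,-1$. Thus, if $\omega$ has form degree $n-r$,
$$\deg\bigl(v_\ell z^{-e}t^m\omega\bigr)=r-1-|\ell|-2e,\tag{5}$$
and a factor $c$ adds $1$.

For $\ell>0$ we have $z^{\ell+1}\Lambda_+\subset z\Lambda_-$. For $\ell=0$, the summand $z\Lambda_+$ adds only the relations $c\,\delta\Omega_{\rm or}[t]$. These have degree at least $1$ by (5), so they do not affect cohomology in negative degree. For every $\ell$ we may therefore take
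$$Z_\ell=\bigoplus_{e\ge0}z^{-e}\,\Omega_{\rm or}[t,c].$$
The differential is (4), followed by the rules $z\omega=-\epsilon c\,\delta\omega$ and $zc\,\omega=0$, where the sign of $\epsilon$ depends on $\ell$.

**Step 6: the cohomology.** The space $z^{-e}\Omega_{\rm or}[t,c]$ is the direct sum of the following copies of $\Omega_{\rm or}$:
$$\mathsf a_0^e(\omega)=z^{-e}\omega,\qquad\mathsf a_m^e(\omega)=z^{-e}(t^m\omega+t^{m-1}c\,d\omega)\quad(m\ge1),$$
$$\mathsf c_m^e(\omega)=z^{-e}t^mc\,\omega\quad(m\ge0).$$
Since $d$ anticommutes with $c$, the differential kills $\mathsf a_m^e$ for $m\ge1$. On the other summands it acts by
$$\mathsf a_0^{e+1}(\omega)\mapsto\mathsf a_1^e(d\omega),\qquad\mathsf c_m^{e+1}(\omega)\mapsto-\mathsf a_{m+2}^e(\omega),$$
$$\mathsf a_0^0(\omega)\mapsto-\epsilon\,\mathsf c_1^0(\delta d\omega),\qquad\mathsf c_m^0(\omega)\mapsto\epsilon\,\mathsf c_{m+2}^0(\delta\omega).$$
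Discarding the acyclic pairs $\mathsf c_m^{e+1}\to\mathsf a_{m+2}^e$ leaves the direct sum of the complexes
$$\mathsf a_0^{e+1}\xrightarrow{d}\mathsf a_1^e\quad(e\ge0),\qquad\mathsf a_0^0\xrightarrow{\delta d}\mathsf c_1^0\xrightarrow{\delta}\mathsf c_3^0\xrightarrow{\delta}\cdots,\qquad\mathsf c_0^0\xrightarrow{\delta}\mathsf c_2^0\xrightarrow{\delta}\cdots.$$
The middle one is the second half of the Maxwell detour complex, which appears in the cohomology of states in [BCW].

The Hodge star identifies twisted $(n-r)$-forms with $\Omega^r$ and exchanges $d$ and $\delta$ up to sign. The six rows of the table are then, in order, the cohomology at
$$\mathsf a_1^e\ (e\ge0),\qquad\mathsf a_0^e\ (e\ge1),\qquad\mathsf a_0^0,\qquad\mathsf c_0^0,\qquad\mathsf c_1^0,\qquad\mathsf c_m^0\ (m\ge2).$$

By (5), a summand $\mathsf a_m^e$ lies in degree $-k$ when $|\ell|+2e=r+k-1$. This equation has $r+k$ solutions $(\ell,e)$, of which $\min(r+k,2)$ have $e=0$. A summand $\mathsf c_m^0$ lies in degree $-k$ when $|\ell|=r+k$, which has two solutions. These are the stated multiplicities. Theorem A now gives the first assertion.

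### Degrees at least 2

Let $K=P[\beta,b]$, a quotient complex of $C$ concentrated in degrees at most $0$. Since $\gamma^2=\gamma_+\gamma_-$, there is an exact sequence
$$0\to C/(c,\gamma^2)\to K[\gamma_+]\oplus K[\gamma_-]\to K\to0.$$
The complexes $K[\gamma_\pm]$ and $K[\gamma_\pm,\gamma_\pm^{-1}]$ agree in degrees at least $0$. By Lemma 2 and symmetry, $H^k(C)\cong H^k(K[\gamma_+^{\pm1}])^{\oplus2}$ for $k\ge2$. The differential of $K[\gamma_+^{\pm1}]$ is
$$\bigl(\tfrac12\gamma_+q_-+Q_-\partial_{\beta_-}\bigr)-2b\gamma_+\partial_{\beta_+}+\bigl(Q_+\partial_{\beta_+}+H\partial_b\bigr).$$

Filter increasingly by the degree in $b,\beta_+$. The last bracket lowers this degree, and the middle term makes each graded piece of positive degree acyclic. So the inclusion of the subcomplex $P[\beta_-,\gamma_+^{\pm1}]$ is a quasi-isomorphism.

We have $q_-(\theta_+^\mu\theta_{-\mu})=2Q_-$. Conjugation by $\exp(\gamma_+^{-1}\theta_+^\mu\theta_{-\mu}\partial_{\beta_-})$ therefore turns the differential of this subcomplex into $\frac12\gamma_+q_-$.

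Finally, $q_-$ is the Koszul differential $2p^\mu\,\partial/\partial\theta_+^\mu$ plus terms raising the degree in $\theta_-$. That degree is bounded, so the inclusion of the functions of $x,\theta_-$ in $(P,q_-)$ is a quasi-isomorphism. These functions form the de Rham complex. Hence
$$H^k(K[\gamma_+^{\pm1}])\cong\gamma_+^k\,H_{\rm dR}^*(X)\otimes\mathbb C[\beta_-\gamma_+].\qquad∎$$

## 5. Proof of Theorem C

Choose a complex orthonormal frame in which $\nabla_\mu$ acts on $C_\xi$ as zero for $\mu<n$, and $\nabla_n$ acts as a scalar $a\ne0$. Let $p',\theta'$ denote the variables with $\mu<n$.

Filter $C_\xi$ by the degree in $c,\theta_1^n,\dots,\theta_N^n$, which is bounded. The part of $s$ that raises this degree is
$$c\,(ap_n)+\theta_i^n\,(a\gamma_i+p_n\partial_{\beta_i}).$$
This is the Koszul differential of the commuting operators $ap_n$ and $a\gamma_i+p_n\partial_{\beta_i}$. They form a regular sequence, and the quotient by them sets $p_n=\gamma=0$.

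Take the coefficient of $c\,\theta_1^n\cdots\theta_N^n$ and set $p_n=\gamma=0$. Up to sign this is a chain map, and by the above it is a quasi-isomorphism onto
$$K'=\bigl(\mathbb C[p',\theta',\beta,b],\ (p'\cdot\theta_i')\partial_{\beta_i}+\tfrac12p'^2\partial_b\bigr).$$
It lowers ghost number by one, so $H^{-k}(C_\xi)\cong H^{-k-1}(K')$.

Let $K''\subset K'$ be the subcomplex of elements without $b$. Let $T_m$ be the part of $\beta$-degree $m$ in
$$\mathbb C[\theta',\beta]\Big/\sum_{\mu<n}\operatorname{im}\bigl(\theta_i^\mu\partial_{\beta_i}\bigr).$$
We claim that for $k\ge1$, the group $H^{-k}(K'')$ lies in $p'$-degree zero and is isomorphic to $T_{k+n-1}$.

For $n=1$ this is immediate. For $n>1$, argue as in §3. After inverting any $p_\mu'$, the complex $K''$ has no negative-degree cohomology. In negative degrees it may therefore be replaced by its local cohomology, placed in Čech degree $n-1$. Weights are at least $0$ in $K''$ and at most $0$ in the local cohomology, so only weight zero contributes. There the local cohomology complex gives the displayed cokernel, with ghost number shifted by $n-1$. This proves the claim.

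In particular, $p'^2$ acts as zero on $H^{-k}(K'')$ for $k\ge1$. Since $K'$ is the cone of $\frac12p'^2$ on $K''$, we obtain
$$H^{-k}(C_\xi)\cong T_{k+n}\oplus T_{k+n-1}.$$

The transpose of $\theta_i^\mu\partial_{\beta_i}$ is contraction with $e_\mu\otimes u$, where $u\in\mathbb C^N$ is the variable dual to $\beta$. So $T_m^*$ consists of the homogeneous polynomials of degree $m$ in $u$ whose value at each $u\ne0$ lies in $\Lambda(\mathbb C^{n-1}\otimes\operatorname{Ann}u)$. That is,
$$T_m^*=H^0\bigl(\mathbb P^{N-1},\Lambda(\mathbb C^{n-1}\otimes\mathcal V)(m)\bigr),\qquad\mathcal V=\Omega^1_{\mathbb P^{N-1}}(1).$$

We use two standard results [W, §§2.3, 4.1]. The Cauchy formula gives
$$\Lambda(\mathbb C^{n-1}\otimes\mathcal V)=\bigoplus_\lambda S_{\lambda'}\mathbb C^{n-1}\otimes S_\lambda\mathcal V.$$
The Borel–Weil theorem gives $H^0(S_\lambda\mathcal V(m))=S_{(m,\lambda)}(\mathbb C^N)^*$ for $m\ge\lambda_1$. Hence $\dim T_m=\tau(m)$ for $m\ge n-1$.

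By Weyl's dimension formula, $\tau$ is a polynomial. It is therefore the Hilbert polynomial of a bundle of rank $2^{(n-1)(N-1)}$ on $\mathbb P^{N-1}$, which gives the leading term. ∎

## 6. Quantization: proof of Theorem D

We set $\hbar=1$. Let $\widehat P$ be the following algebra, acting on a space $V$.

* For $N=2$, it is the algebra of differential operators on $V=\Omega^*(X)$.
* For $N\ge3$, it is $\operatorname{Diff}(X)\otimes\mathrm{Cl}$, acting on $V=C^\infty(X)\otimes\mathrm{Cl}$. Here $\mathrm{Cl}$ is the Clifford algebra with graded commutators $[\theta_i^\mu,\theta_j^\nu]=\eta^{\mu\nu}\delta_{ij}$.

Let $\widehat C$ be the graded tensor product of $\widehat P$ with the polynomial differential operators in $\gamma,c$. It acts on the space of *states* $V[\gamma,c]$. Its differential is $[S,-]$, where in the two cases
$$S=\gamma_+d+\gamma_-\delta+c(d\delta+\delta d)-\gamma^2\partial_c,\qquad S=\gamma_i\theta_i^\mu\partial_\mu+\tfrac12c\,\partial^\mu\partial_\mu-\gamma^2\partial_c.$$
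In terms of Weyl symbols, this is the analogue of the Moyal complex of [G3].

We have $[S,c]=-\gamma^2$. The proof of Lemma 2, with $c$ ordered to the left, shows that the right ideal $\mathcal K=c\widehat C+\gamma^2\widehat C$ is an acyclic subcomplex. It therefore suffices to construct cocycles modulo $\mathcal K$.

As in [G1], we construct them by dividing by a superghost. To prove them nontrivial, we use the fact that an exact operator sends $S$-closed states to $S$-exact states.

**The case $N=2$.** The operator $J=\gamma_+\partial_{\gamma_+}-(\text{form degree})$ commutes with $\gamma_+d$. Let $f$ be a polynomial divisible by $\prod_{m=-n}^k(J-m)$, and put $A_f=\gamma_+^{-k}f(J)$. On forms of each degree, $f(J)$ is divisible by
$$\prod_{m=0}^k(\gamma_+\partial_{\gamma_+}-m)=\gamma_+^{k+1}\partial_{\gamma_+}^{k+1}.$$
Thus $A_f\in\gamma_+\widehat C$, and it has ghost number $-k$. It commutes with $\gamma_+d$. Its commutators with the other terms of $S$ lie in $c\widehat C+\gamma_-\gamma_+\widehat C=\mathcal K$. So $A_f$ defines a class in $H^{-k}(\widehat C)$.

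Evaluate a state by setting $c=\gamma_-=0$ and $\gamma_+=1$, and taking its $0$-form component. This evaluation kills exact states and all states in the image of $\mathcal K$. The state $\gamma_+^m\cdot1$ is closed, and $A_f(\gamma_+^m)$ evaluates to $f(m)$. If the class of $A_f$ vanishes, then $f(m)=0$ for all $m\ge0$, so $f=0$.

**The case $N\ge3$.** Put $\partial'=\partial_{\gamma_1}+\sqrt{-1}\,\partial_{\gamma_2}$, which commutes with $\gamma_+$. For $j\ge3$ let
$$J_j=\gamma_+\partial_{\gamma_j}-\gamma_j\partial'+\theta_+^\mu\theta_{j\mu}.$$
The commutator with $J_j$ acts on the $\gamma_i$ and on the $\theta_i$ by the same infinitesimal rotation. Hence $Y=\sum_{j\ge3}J_j^2$ commutes with $S$ and with $\gamma^2$.

Let $\mathcal B$ be the subalgebra generated by all the $\gamma_i$, by $\partial'$ and $\theta_+^\mu$, and by $\partial_{\gamma_j}$ and $\theta_j^\mu$ for $j\ge3$. The elements $\gamma_+$ and $\theta_+^\mu$ are graded-central in $\mathcal B$. Let $\mathfrak a$ be the ideal they generate. Then
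$$Y\in\gamma^2\partial'^2+\mathfrak a.$$
Since $Y$ commutes with $\gamma^2$, $\gamma_+$ and $\theta_+^\mu$, induction gives $Y^m\in\gamma^2\mathcal B+\mathfrak a^m$. A product of more than $n$ of the $\theta_+^\mu$ vanishes, so $\mathfrak a^m\subset\gamma_+^{m-n}\mathcal B$. For $m\ge n+k$ we may thus write
$$Y^m\equiv\gamma_+^kA_m\pmod{\mathcal K},\qquad\operatorname{gh}A_m=-k.$$

The quotient $\widehat C/\mathcal K$ is a free left module over the domain $\mathbb C[\gamma]/(\gamma^2)$, and its differential is linear over this ring. So $A_m$ is a cocycle modulo $\mathcal K$. A linear relation among the classes of the $A_m$ gives the same relation among the classes of the $Y^m$. It remains to show that the latter are independent.

Let $v=\theta_+^1\cdots\theta_+^n\in\mathrm{Cl}$. The states $v\gamma_3^{2l}$ are closed, and $Y$ acts on $v\,\mathbb C[\gamma_+,\gamma_3]$ as $\gamma_+^2\partial_{\gamma_3}^2$. Evaluate states at a point of $X$, with $\gamma_+=1$ and $c=\gamma_-=\gamma_3=\dots=\gamma_N=0$.

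Exact states evaluate into $\sum_\mu\theta_-^\mu\mathrm{Cl}$. This subspace does not contain $v$, because $\theta_-^1\cdots\theta_-^nv\ne0$. On the other hand, $Y^m(v\gamma_3^{2l})$ evaluates to $(2l)!\,\delta_{lm}v$. Hence the classes of the $Y^m$ are linearly independent. ∎

## 7. The case $N=1$ in all degrees

Here we allow the more general supercharge $Q=\theta^\mu p_\mu+\varphi$, where $\varphi$ is a sum of forms of odd degree at least $3$. A three-form $\varphi$ describes torsion. Put $H=\frac12\{Q,Q\}$ and $\overline P=P/(Q,H)$. Lemmas 1 and 2 hold with the same proofs.

**Proposition E.** *On any $X$, with any $F$ and $\varphi$,*
$$H^k(C)\cong\begin{cases}\Omega^n\oplus\Omega^n,&k<0,\\ \Omega^n\oplus\ker(q:\overline P\to\overline P),&k=0,\\ \operatorname{coker}(q:\overline P\to\overline P),&k=1,\\0,&k>1.\end{cases}$$

For $\varphi=0$ and $X$ a framed open subset of $\mathbb R^n$, this and Lemma 1 give the theorem of [G2], in the form restated in [G3]. The proof adapts Getzler's.

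*Proof.* By Lemma 2 we may replace $C$ by $K\oplus\gamma K$. Here $K=P[\beta,b]$ has differential $Q\partial_\beta+H\partial_b$, and the two copies are joined by $\tilde q=q-2b\partial_\beta$.

Multiplication by $Q$ is a differential on $P$. Its leading term in $p$ is the Koszul differential $\theta^\mu p_\mu$. Induction on the degree in $p$ shows that the top forms $\Omega^n$ map isomorphically onto its cohomology. So $(P[\beta],Q\partial_\beta)$ has cohomology $\beta^k\Omega^n$ in degree $-k<0$, and $P/QP$ in degree $0$.

If $Qv=0$, then $2Hv=Q\,qv$. Conversely, if $Hv\in QP$, then $HQv=0$, and so $Qv=0$ because $H$ is a nonzerodivisor. Thus $H$ kills the negative-degree cohomology of $P[\beta]$, and its kernel on $P/QP$ is $\Omega^n$. It follows that $H^0(K)=\overline P$. It also follows that for $k\ge1$, each class in $H^{-k}(K)$ has a unique representative
$$\beta^kv+\tilde q(\beta^kv'),\qquad v,v'\in\Omega^n.$$

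We have $\tilde q^2=h$. Every term of $H-\frac12p^2$ has degree at least two in $\theta$. The bracket with such a term kills top forms: its degree-preserving part is an infinitesimal rotation, which has trace zero, and the rest raises the degree. Hence for $v\in\Omega^n$,
$$hv=p^\mu\nabla_\mu v=Q\,\frac{\partial(\nabla^\mu v)}{\partial\theta^\mu}\in QP.$$
So $\tilde q$ acts on $H^{-k}(K)$ by $(v,v')\mapsto(0,v)$. Its kernel and cokernel are both $\Omega^n$. The long exact sequence of $0\to\gamma K\to K\oplus\gamma K\to K\to0$ gives the result. ∎
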